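# A simpler approach to the satisfiability of two-variable logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs of the two main results of Lin, Lu and Tan on $\mathrm{SAT}(\mathsf{FO}^2)$, the satisfiability problem for two-variable logic. The first is that equality-free sentences in Scott normal form with $n$ predicates can be decided in time $O(1.4423^{2^n})$, with an accompanying conditional lower bound. The second is that equality can be eliminated in linear time, at the cost of a constant factor in the number of predicates.

For the first result, a finite model with cyclically arranged layers replaces an infinite construction. A short reduction also raises the base of the lower bound from $\sqrt2$ to the optimal $\sqrt[3]{3}$.

For the second result, we use four axioms in place of ten. One direction of the correctness proof takes the square of a model, and the other identifies elements that have the same name. The only result used without proof is Scott's normal form.

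## 1 INTRODUCTION

Two-variable logic ($\mathsf{FO}^2$) consists of the relational first-order formulas whose only variables are $x$ and $y$. Its satisfiability problem is NEXP-complete [5, 7]. The usual algorithm relies on the *Exponential Size Model* (ESM) property: a satisfiable sentence has a model of at most exponential size, which can be guessed.

Lin, Lu and Tan [9] obtained a deterministic algorithm in two steps. They solve the equality-free case through a graph problem, *Conditional Independent Set* (CIS), which gives their Theorem 3.2. In their Section 4 they reduce the general case to the equality-free one in linear time.

Most of the difficulty is in the second step. It invokes the ESM property and then uses ten axioms that keep track of *kings*, the elements whose 1-type is realized only once. Both directions of the proof distinguish kings from other elements, and the backward direction builds a possibly infinite model in three stages.

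*Our contribution.* We reprove both results, as Theorems 3.4 and 4.4.

As in [9], we eliminate equality by letting the elements of the new structure stand for pairs of old elements. In [9] only the first component of a pair has an identifier. The second is known by its 1-type, which determines it only if it is a king. We give a name to *both* components. Kings then disappear from the reduction, and the names occurring in a model of the new sentence already form the universe of a model of the old one. Our output has no more predicates than that of [9] and the same number of $\forall\exists$ conjuncts.

The remaining model theory is one short construction, Lemma 3.1. It gives both the reduction to CIS and the ESM property, so we need not cite the latter.

Finally, we show that any base below $\sqrt[3]{3}$ in the equality-free case would give a $(2-\varepsilon)^r$ algorithm for CNF-SAT with $r$ variables and unrestricted clause width. This implies the lower bound of [9], which has base $\sqrt2$ and assumes the *Strong Exponential Time Hypothesis* (SETH).

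*Related works.* The closest work is [9], and we know of no later simplification of it. From it we take CIS, the plan of the CIS algorithm, the representation of pairs by elements, and the requirement that every pair has a reverse. We enumerate maximal independent sets by the standard minimum-degree argument [4, 14] for the Moon–Moser bound [11].

Kings and cyclic witnessing are due to Grädel, Kolaitis and Vardi [7], and Lemma 4.1 is a compact variant of their proof. The threshold $2m+1$ for supplying witnesses also appears in Meng et al. [10].

Sturm, Voigt and Weidenbach [13, Proposition 21] eliminate equality from sentences with small models by coding elements with unary predicates. They add congruence axioms, which need more than two variables for binary predicates. Chen et al. [2] use bit strings as names in a reduction to dependency quantified Boolean formulas. De Nivelle and Pratt-Hartmann [3] treat equality in $\mathsf{FO}^2$ by resolution.

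Our lower bound splits the domains of variables, a familiar device in constraint satisfaction [1]. Recent preprints claim to refute the Exponential Time Hypothesis, and hence SETH; see [6]. The hypothesis for unrestricted clause width is not known to be ruled out [8]. Our reduction does not depend on the status of either.

*Organization.* Section 2 solves CIS. Section 3 treats sentences without equality, and Section 4 eliminates equality. Section 5 concludes.

## 2 CONDITIONAL INDEPENDENT SET

### 2.1 Definition and terminology

We use the notions of [9]. A *graph system* $\mathcal G=(G_0,\dots,G_m)$ on a finite set $V$ consists of a loop-free undirected graph $G_0$ and $m\ge1$ directed graphs, which may have loops. Independence always refers to $G_0$, and $N[v]$ is the set containing $v$ and its neighbours in $G_0$.

A vertex of $\Gamma\subseteq V$ is *bad in* $\Gamma$ if, for some $i\ge1$, it has no $G_i$-successor in $\Gamma$. A *good independent set* (GIS) is a non-empty independent set in which no vertex is bad. CIS asks whether a GIS exists.

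### 2.2 An algorithm for CIS

We call the following procedure with $X=\emptyset$ and $Y=V$.

**Procedure** Search$(X,Y)$

```
1: if Y = ∅ then
2:     delete bad vertices from X until none is left.
3:     return true if and only if X ≠ ∅.
4: choose v ∈ Y for which d = |N[v] ∩ Y| is smallest.
5: return true if and only if Search(X ∪ {u}, Y \ N[u])
   is true for some u ∈ N[v] ∩ Y.
```

In every call, $X$ is independent and $N[v]\cap X=\emptyset$ for all $v\in Y$. Thus Line 3 returns true only on a GIS.

Conversely, let $\Gamma$ be a GIS and let $I\supseteq\Gamma$ be a maximal independent set. Suppose $X\subseteq I\subseteq X\cup Y$ at Line 4. By maximality $I$ contains some $u\in N[v]$. Then $u\in Y$, and the call for $u$ preserves both inclusions. Hence some call reaches Line 2 with $X=I$. No vertex of $\Gamma$ is bad in a superset of $\Gamma$, so this call returns true.

Line 5 makes $d$ calls, each removing at least $d$ vertices from $Y$. Since $d\le3^{d/3}$ for every positive integer $d$, induction bounds the number of leaves by $d\cdot3^{(|Y|-d)/3}\le3^{|Y|/3}$. Put $\delta_0=1.4423$. As $\delta_0>\sqrt[3]3$, factors polynomial in $|V|$ are absorbed, and we have proved the following.

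**Theorem 2.1.** *CIS is decidable in time $O(m\,\delta_0^{|V|})$.*

## 3 $\mathsf{FO}^2$ WITHOUT THE EQUALITY PREDICATE

### 3.1 Terminology and a model construction

Equality is still allowed in this subsection. As in [9], all predicates are unary or binary. The length of a formula is its number of symbols.

By Scott's theorem [12, 7], an $\mathsf{FO}^2$ sentence can be turned in linear time, without introducing equality, into an equi-satisfiable sentence

$$\Phi\ :=\ \forall x\forall y\ \alpha(x,y)\ \wedge\ \bigwedge_{i=1}^m\forall x\exists y\ \beta_i(x,y),\tag{1}$$

where $m\ge1$ and $\alpha,\beta_1,\dots,\beta_m$ are quantifier free. Let $n$ be the number of predicates in $\Phi$.

A *1-type* is a truth assignment to the $n$ atoms of the forms $U(x)$ and $R(x,x)$. An *$i$-witness* for an element $a$ is an element $b$, possibly $a$ itself, such that $\beta_i(a,b)$ holds.

A *link* from $\pi$ to $\pi'$ is a model of $\forall x\forall y\,\alpha$ with exactly two elements $a,b$, of 1-types $\pi,\pi'$ respectively. It is an *$i$-link* if it contains an $i$-witness for $a$. Two 1-types are *linked* if there is a link between them. This relation is symmetric.

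**Lemma 3.1.** *Let $\Gamma$ be a non-empty set of 1-types, any two of which, equal or not, are linked. Let $L_0,\dots,L_{2m}$ be disjoint sets whose elements are labelled by members of $\Gamma$, with every label occurring in every $L_j$. Then there is a model of $\forall x\forall y\,\alpha$ on $\bigcup_jL_j$ in which:*

- *the 1-type of each element is its label;*
- *an element has an $i$-witness whenever there is an $i$-link from its label to a member of $\Gamma$.*

*Proof.* Read the indices of the layers $L_j$ modulo $2m+1$. For $a\in L_j$ and $b\in L_{j+i}$ with $1\le i\le m$, place on $(a,b)$ a link from the label of $a$ to the label of $b$, choosing an $i$-link if there is one. On two distinct elements of the same layer, place any link between their labels.

The numbers $\pm1,\dots,\pm m$ represent each non-zero residue once, so each two-element set receives exactly one link. The links agree on 1-types, and therefore define a structure. Any two elements, equal or not, lie in a common link, so $\alpha$ holds everywhere. The last assertion holds because $L_{j+i}$ contains every label. □

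### 3.2 Reduction to CIS

Now let $\Phi$ be equality-free. The vertices of the graph system $\mathcal G_\Phi$ are the 1-types that are linked to themselves. Two vertices are adjacent in $G_0$ if they are not linked. For $i\ge1$, $(\pi,\pi')$ is an edge of $G_i$ if there is an $i$-link from $\pi$ to $\pi'$.

This is essentially the system of [9], except that we require $\alpha$ in both directions and on the diagonal. It can be computed by inspecting the at most $2^{4n}$ structures on two points.

**Lemma 3.2.** *An equality-free $\Phi$ has a model if and only if $\mathcal G_\Phi$ has a GIS.*

*Proof.* (if) Apply Lemma 3.1 to a GIS $\Gamma$, with each layer a copy of $\Gamma$.

(only if) Let $\mathcal A\models\Phi$ and let $a,b\in A$, possibly equal. Map two distinct points to $a$ and $b$, and pull back the predicates along this map. Pulling back preserves quantifier-free formulas without equality. So the result is a link, and it is an $i$-link if $b$ is an $i$-witness for $a$. Hence the 1-types realized in $\mathcal A$ form a GIS. □

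### 3.3 A lower bound

In the rest of this section, run times omit factors polynomial in the length of the input.

**Lemma 3.3.** *Suppose that satisfiability of equality-free sentences (1) is decidable in time $O(\delta^{2^n})$, where $1\le\delta<\sqrt[3]3$. Then, for some $\varepsilon>0$, CNF-SAT with $r$ variables is decidable in time $O((2-\varepsilon)^r)$.*

*Proof.* A *ternary formula* has variables ranging over $\{1,2,3\}$. It is a conjunction of clauses, each a disjunction of statements $z=c$. Formulas with no clause or with an empty clause are decided directly. Given any other one, with at most $2^n/3$ variables, assign to the statements $z=c$ distinct 1-types $\pi_{z,c}$ over $n$ unary predicates, and form

$$\forall x\forall y\bigwedge_{z,\ c\ne c'}\neg\big(\pi_{z,c}(x)\wedge\pi_{z,c'}(y)\big)\ \wedge\ \bigwedge_{\text{clauses }C}\forall x\exists y\bigvee_{(z=c)\in C}\pi_{z,c}(y).$$

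This sentence says that the realized 1-types give each variable at most one value and meet every clause. So it is equi-satisfiable with the ternary formula.

Now take a ternary formula with $j\ge1$ variables, and choose $n$ with $3j/2<2^n\le3j$. Try all values for all but $\lfloor2^n/3\rfloor$ of the variables, and decide what remains by the assumed algorithm. The time is of order

$$3^{j-\lfloor2^n/3\rfloor}\,\delta^{2^n}\ \le\ 3^{j+1}\big(\delta/\sqrt[3]3\big)^{2^n}\ \le\ 3\rho^j,\qquad\text{where }\rho:=\sqrt{3\delta^3}<3.$$

Finally, take a Boolean CNF, adding a variable if necessary to make $r$ even. Group its variables into $r/2$ pairs, and view each pair as one variable over $\{0,1,2,3\}$. Each literal becomes a disjunction of two statements $z=c$. Try every choice of the set of variables that take the value $0$. Each choice leaves a ternary formula, so the total time is of order

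$$\sum_j\binom{r/2}{j}\rho^j=\big(\sqrt{1+\rho}\,\big)^r,$$

and $\sqrt{1+\rho}<2$. □

The same proof applies to randomized algorithms after the usual error reduction. Theorem 2.1 and Lemmas 3.2 and 3.3 now give the first main result.

**Theorem 3.4.** *For equality-free sentences (1) with $n$ predicates:*

- *Satisfiability can be decided by guessing $2^n$ bits, which describe a GIS, and checking them in time polynomial in $2^n$.*
- *Satisfiability can be decided deterministically in time $O(\delta_0^{2^n})$, and so also in time $O(1.6181^{2^n})$.*
- *An algorithm with run time $O(\delta^{2^n})$ for some $\delta<\sqrt[3]3$, such as $\delta=\sqrt2$, would refute SETH, even in its version for unrestricted clause width.*

In [9] the first item is worded as non-deterministic run time $O(2^n)$. The argument there builds the graph system, which may have on the order of $4^n$ edges, and then uses the membership of CIS in NP. We have stated the bound that this argument gives.

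## 4 $\mathsf{FO}^2$ WITH THE EQUALITY PREDICATE

Let $\Phi$ be any sentence (1), with equality allowed in $\alpha$ and in the $\beta_i$. We first derive the ESM property, which tells us how many bits a name needs.

**Lemma 4.1.** *If $\Phi$ has a model realizing $\ell$ 1-types, then it has a model with at most $(2m+1)\ell$ elements.*

*Proof.* Let $\mathcal A$ be the given model, $K$ its set of kings, and $\Gamma$ the set of 1-types realized more than once. If $\Gamma=\emptyset$, then $\mathcal A$ itself is small enough. Otherwise, any two members of $\Gamma$, equal or not, are realized by distinct elements and so are linked.

Let $X\subseteq A$ consist of one element of each 1-type in $\Gamma$. Let $W\subseteq A$ consist of one $i$-witness for each king and each $i$. Apply Lemma 3.1 with $L_0$ a copy of $X\cup(W\setminus K)$ and $L_1,\dots,L_{2m}$ copies of $X$, all labelled by their 1-types. Then add the substructure on $K$, and relate each copy to each king as its original is related in $\mathcal A$.

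Every added pair is isomorphic to a pair in $\mathcal A$, so $\alpha$ still holds. The kings have their witnesses in $K\cup L_0$. Let $c$ be a copy of $a$, and let $b$ be an $i$-witness for $a$ in $\mathcal A$. If $b\in K$, then $b$ is an $i$-witness for $c$. If $b=a$, then $c$ is its own $i$-witness. Otherwise $(a,b)$ is an $i$-link into $\Gamma$, and Lemma 3.1 supplies the witness.

The model has at most $(m+1)|K|+(2m+1)|\Gamma|\le(2m+1)\ell$ elements. □

We now define the equality-free sentence $\Phi^*$. Put $\lambda=\lceil\log_2(2m+1)\rceil$ and $p=n+\lambda$. To the predicates of $\Phi$ we add:

- a binary predicate $E$;
- unary predicates $S_1,\dots,S_p$, $T_1,\dots,T_p$ and $P_1,\dots,P_m$.

Write $s(x)$, $t(x)$ and $P(x)$ for the three bit strings formed by these unary predicates at $x$. We call $s(x)$ the *name* of $x$. The symbol $\equiv$ abbreviates bitwise equivalence. For instance, $t(x)\equiv s(y)$ stands for $\bigwedge_j(T_j(x)\leftrightarrow S_j(y))$. Let $\varphi^E$ be the result of replacing equality by $E$ in $\varphi$.

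Intuitively, $x$ is a copy of the element named $s(x)$, and $P_i(x)$ promises that the element named $t(x)$ is an $i$-witness for it. We use two abbreviations, in which $U$ and $R$ range over the unary and binary predicates of $\Phi$:

$$\begin{aligned}
\iota(x,y)&:=\bigwedge_U\big(U(x)\leftrightarrow U(y)\big)\wedge\bigwedge_R\Big(\big(R(x,x)\leftrightarrow R(x,y)\big)\wedge\big(R(x,y)\leftrightarrow R(y,y)\big)\Big),\\
\theta(x,y)&:=t(x)\equiv s(y)\ \wedge\ \bigwedge_{i=1}^m\big(P_i(x)\to\beta_i^E(x,y)\big).
\end{aligned}$$

The first says that $x$ and $y$ behave like a single element. The second says that $y$ fulfils the promises of $x$. Two elements $b,c$ are *partners* if both $\theta(b,c)$ and $\theta(c,b)$ hold.

The sentence $\Phi^*$ is the conjunction of the following.

$$\begin{aligned}
\psi_1&:=\forall x\forall y\ \Big[\alpha^E(x,y)\wedge\big(E(x,y)\leftrightarrow s(x)\equiv s(y)\big)\Big]\\
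\psi_2&:=\forall x\forall y\ \Big[E(x,y)\to\Big(\iota(x,y)\wedge\big(t(x)\equiv t(y)\to P(x)\equiv P(y)\big)\Big)\Big]\\
\psi_3&:=\bigwedge_{i=1}^m\forall x\exists y\ \big[E(x,y)\wedge P_i(y)\big]\\
\psi_4&:=\forall x\exists y\ \big[\theta(x,y)\wedge\theta(y,x)\big]
\end{aligned}$$

The next two lemmas prove that the reduction is correct.

**Lemma 4.2.** *If $\Phi$ has a model, then so does $\Phi^*$.*

*Proof.* By Lemma 4.1 there is a model $\mathcal A\models\Phi$ with $A\subseteq\{0,1\}^p$. Define $\mathcal B$ on $A\times A$ as follows. For $b=(u,v)$, let $s(b)=u$ and $t(b)=v$, and let $P_i(b)$ hold exactly when $\mathcal A\models\beta_i(u,v)$. Pull back the predicates of $\Phi$ along $s$, and let $E(b,c)$ mean $s(b)=s(c)$. Then, for every quantifier-free $\varphi$ over the vocabulary of $\Phi$,

$$\mathcal B\models\varphi^E(b,c)\quad\Longleftrightarrow\quad\mathcal A\models\varphi\big(s(b),s(c)\big).\tag{2}$$

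This gives $\psi_1$. It also gives $\psi_2$, because $s(b)$ and $t(b)$ determine $b$. For $\psi_3$ at $(u,v)$, take $(u,w)$ with $w$ an $i$-witness for $u$. For $\psi_4$ at $(u,v)$, take $(v,u)$. □

**Lemma 4.3.** *If $\Phi^*$ has a model, then so does $\Phi$.*

*Proof.* Let $\mathcal B\models\Phi^*$, and let $A$ be the set of names of its elements. By $\psi_1$ and $\psi_2$, all elements named $u$ have the same 1-type over the vocabulary of $\Phi$. Give $u$ this 1-type.

For each unordered pair of names $u,v\in A$, including $u=v$, select elements $b,c$ named $u,v$ respectively, *choosing partners whenever possible*. If $u\ne v$, give $R(u,v)$ and $R(v,u)$ the truth values of $R(b,c)$ and $R(c,b)$, for each binary $R$ of $\Phi$. This defines $\mathcal A$.

Equivalence (2) holds for every selected pair, in either order. It suffices to check atoms. For equality it follows from $\psi_1$. For the other atoms it holds by definition if $u\neq v$, and by $\iota(b,c)\wedge\iota(c,b)$ if $u=v$. Hence $\psi_1$ gives $\mathcal A\models\forall x\forall y\,\alpha$.

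Now fix $u\in A$ and $1\le i\le m$. By $\psi_3$, some $d$ named $u$ satisfies $P_i(d)$. By $\psi_4$, $d$ has a partner, whose name is $v:=t(d)$. So the elements $b,c$ selected for $u,v$ are partners as well. Therefore

$$s(b)=u=s(d)\qquad\text{and}\qquad t(b)=s(c)=v=t(d),$$

and $\psi_2$ gives $P_i(b)$. From $\theta(b,c)$ we get $\beta_i^E(b,c)$. By (2), $v$ is an $i$-witness for $u$ in $\mathcal A$. □

The sentence $\Phi^*$ contains one copy of $\alpha$, two copies of each $\beta_i$, and $O(n+m)$ further symbols. Merging $\psi_1$ and $\psi_2$ puts it in the form (1). This proves the second main result.

**Theorem 4.4.** *From a sentence $\Phi$ of the form (1), one can compute in linear time an equi-satisfiable sentence $\Phi^*$ in Scott normal form without equality. It has $m+1$ conjuncts of the form $\forall\exists$, and $3n+m+2\lceil\log_2(2m+1)\rceil+1$ predicates.*

**Remark 1.** The reduction of [9] takes a special case of (1) as input:

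$$\forall x\,\gamma(x)\ \wedge\ \forall x\forall y\,\big(x\ne y\to\alpha(x,y)\big)\ \wedge\ \bigwedge_{i=1}^m\forall x\exists y\,\big(R_i(x,y)\wedge x\ne y\big).$$

Here there are $n_1$ unary and $k\ge m$ binary predicates, and no atoms $R(x,x)$ or $R(y,y)$. Deleting all loops from a model of such a sentence leaves a model with at most $2^{n_1}$ 1-types. By Lemma 4.1 we may therefore take $p=n_1+\lambda$, and $\Phi^*$ then has $3n_1+k+m+2\lambda+1$ predicates.

The vocabulary constructed in [9] has $3n_1+3k+2+\lceil\log_23m\rceil$ predicates. Ours is never larger, since $\lambda\le\lceil\log_23m\rceil$ and $m+\lambda+1\le2m+2\le2k+2$.

## 5 CONCLUDING REMARKS

We have derived the algorithmic bounds and the equality elimination of [9] from one layered model and four axioms. The elimination does not require $E$ to be a congruence. Different pairs with the same two names may disagree on the binary predicates, but any pair of partners fulfils all the promises made between those names, so one such pair is enough.

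Lemma 3.3 shows that the base $\sqrt[3]3$ is optimal without equality, unless CNF-SAT has a $(2-\varepsilon)^r$ algorithm. With equality, the reduction roughly triples the number of unary predicates, as does that of [9]. We do not know how far this factor can be lowered.

## REFERENCES

[1] O. Angelsmark and P. Jonsson. Improved algorithms for counting solutions in constraint satisfaction problems. In *CP*, 2003.

[2] F.-H. Chen, S.-C. Huang, Y.-C. Lu and T. Tan. Reducing NEXP-complete problems to DQBF. In *FMCAD*, 2022. arXiv:2208.06014.

[3] H. de Nivelle and I. Pratt-Hartmann. A resolution-based decision procedure for the two-variable fragment with equality. In *IJCAR*, 2001.

[4] F. V. Fomin and D. Kratsch. *Exact Exponential Algorithms*. Springer, 2010.

[5] M. Fürer. The computational complexity of the unconstrained limited domino problem (with implications for logical decision problems). In *Logic and Machines*, 1984.

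[6] S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, 2026.

[7] E. Grädel, P. G. Kolaitis and M. Y. Vardi. On the decision problem for two-variable first-order logic. *Bulletin of Symbolic Logic* 3(1), 1997.

[8] M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[9] T.-W. Lin, C.-H. Lu and T. Tan. Towards a more efficient approach for the satisfiability of two-variable logic. arXiv:2104.10621. Preliminary version in *LICS*, 2021.

[10] Q. Meng, J. Pu, H. Niu, Y. Wang, Y. Wang and O. Kuželka. Model enumeration of two-variable logic with quadratic delay complexity. arXiv:2505.19648, 2025.

[11] J. W. Moon and L. Moser. On cliques in graphs. *Israel Journal of Mathematics* 3, 1965.

[12] D. Scott. A decision method for validity of sentences in two variables. *Journal of Symbolic Logic* 27, 1962.

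[13] T. Sturm, M. Voigt and C. Weidenbach. Deciding first-order satisfiability when universal and existential variables are separated. arXiv:1511.08999.

[14] D. R. Wood. On the number of maximal independent sets in a graph. *Discrete Mathematics and Theoretical Computer Science* 13(3), 2011.
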